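\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathsf d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}

\title[Global stability of composite waves]{Global stability of composite waves for the Navier--Stokes--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-dimensional isothermal Navier--Stokes--Poisson system for ions. We prove that the composite wave determined by the far-field states attracts every $H^1$ solution without vacuum, up to dynamical shifts, provided that the shocks it contains are weak. The initial perturbation and the rarefaction waves may be arbitrarily large, and the admissible shock strength depends on neither of them. All four wave patterns of the quasi-neutral Riemann problem are covered. The proof combines the method of $a$-contraction with an exact relative energy identity and two estimates for the Poisson equation whose constants do not depend on the solution.
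\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Navier--Stokes--Poisson system}
Viscous isothermal ions in a background of Boltzmann electrons are described, in Lagrangian mass coordinates, by the Navier--Stokes--Poisson (NSP) system
\begin{equation}\label{NSP}
v_t-u_x=0,\qquad u_t+\Big(\frac Kv\Big)_x=\Big(\frac{\nu u_x}{v}\Big)_x-\frac{\phi_x}{v},\qquad -\lambda^2\Big(\frac{\phi_x}{v}\Big)_x=1-ve^\phi .
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the potential $\phi$. The temperature $K$, the viscosity $\nu$ and the Debye length $\lambda$ are positive constants. We prescribe initial data $(v_0,u_0)$ with limits $(v_\pm,u_\pm)$ at $x=\pm\infty$, and we require $\phi\to-\ln v_\pm$ there. At large scales \eqref{NSP} reduces to the quasi-neutral Euler system
\begin{equation}\label{Euler}
v_t-u_x=0,\qquad u_t+(c_0^2/v)_x=0,\qquad \phi=-\ln v,\qquad c_0:=\sqrt{K+1}.
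\end{equation}

\subsection{Composite waves}
Let $F(v_m,v)=c_0\ln(v_m/v)$ for $v\le v_m$ and $F(v_m,v)=c_0(v_m-v)/\sqrt{v_mv}$ for $v>v_m$. For any end states with $v_\pm>0$, the Riemann problem for \eqref{Euler} has a unique middle state $U_m=(v_m,u_m,-\ln v_m)$, given by
\[
u_m-u_-=F(v_m,v_-),\qquad u_+-u_m=F(v_m,v_+).
\]
If $v_+\le v_m$, the second wave is a rarefaction, possibly trivial, and $U_2(t,x)$ denotes this self-similar solution $(v,u,\phi)$ of \eqref{Euler}. If $v_+>v_m$, it is a shock of speed $\sigma_2=c_0/\sqrt{v_mv_+}$, and $U_2(t,x)$ denotes the corresponding traveling wave of \eqref{NSP}; see Lemma~\ref{shock}. The first wave $U_1$ is defined in the same way from $v_-$, with $\sigma_1=-c_0/\sqrt{v_mv_-}$. The composite wave is $U_1+U_2-U_m$.

\subsection{Literature review}
For the barotropic Navier--Stokes (NS) equations, Matsumura and Nishihara \cite{MN} proved that rarefaction waves are stable under large perturbations. Kang and Vasseur \cite{KV} found a weighted contraction ($a$-contraction) for large perturbations of a weak viscous shock. It was extended to two-wave patterns in \cite{KV2,HWWW} and to isothermal flow in \cite{EEKO}, with a view to inviscid limits. Time-asymptotic stability under small perturbations was obtained by Kang, Vasseur and Wang \cite{KVW} for a weak shock with a weak rarefaction, and in \cite{HKK} for two weak shocks. A large rarefaction is allowed in the inflow problem of \cite{HKLO}. Recently Zhang and Zhao \cite{ZZ} proved asymptotic stability of an NS shock under large $H^1$ perturbations and announced extensions to composite waves. In their theorem the admissible shock strength depends on the initial data.

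For \eqref{NSP}, rarefaction waves were treated by Duan and Liu \cite{DL} and, for large perturbations, by Zhang, Zhao and Zhao \cite{ZZZ}. Weak shock profiles were constructed by Duan, Liu and Zhang \cite{DLZ}, who proved their stability under small perturbations of zero mass. Kang, Kwon and Shim \cite{KKS} removed the mass condition. The closest work to ours is that of Shim \cite{Sh}, who proved the stability of a weak rarefaction followed by a weak shock under small $H^2$ perturbations. A non-isentropic version, again with weak waves and small $H^2$ perturbations, is in \cite{BSX}.

\subsection{Main result}

\begin{theorem}\label{Main}
Let $K,\nu,\lambda>0$ and let $V\subset(0,\infty)$ be a compact interval. There is $\delta_0=\delta_0(K,\nu,\lambda,V)>0$ with the following property. Let the end states satisfy
\begin{equation}\label{weak}
v_m\in V,\qquad \max\{v_-,v_+\}\le v_m+\delta_0,
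\end{equation}
and let $(v_0,u_0)$ be any data such that
\begin{equation}\label{data}
\inf v_0>0,\qquad (v_0-v_\pm,u_0-u_\pm)\in L^2(\R_\pm),\qquad (v_{0x},u_{0x})\in L^2(\R).
\end{equation}
Then \eqref{NSP} has a unique global strong solution, and $\|(v,1/v,\phi)\|_{L^\infty}+\|(v_x,u_x,\phi_x)\|_{L^2}$ is bounded uniformly in time. Moreover, there are shifts $X_1,X_2\in C^1([0,\infty))$, with $X_i\equiv0$ if the $i$-th wave is a rarefaction, such that
\begin{equation}\label{conv}
\lim_{t\to\infty}\big\|(v,u,\phi)(t,\cdot)-\big(U_1(t,\cdot-X_1(t))+U_2(t,\cdot-X_2(t))-U_m\big)\big\|_{L^\infty(\R)}=0
\end{equation}
and $\dot X_i(t)\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
Condition \eqref{weak} restricts only the shocks. The setting of \cite[Theorem~1.1]{Sh} is the case $v_-<v_m<v_+$ with $v_+-v_-$ small and data small in $H^2$. Theorem~\ref{Main} removes the smallness of the data and of the rarefaction, lowers the regularity to $H^1$, and includes the other wave patterns. In particular, one fixed weak shock profile attracts all data satisfying \eqref{data}. We do not remove the smallness of the shocks, and we do not know whether \eqref{conv} holds for strong shocks.
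\end{remark}

\textit{Plan of the paper.} Section~\ref{S2} constructs the approximate composite wave. Section~\ref{S3} defines the functional and the shifts and states the a priori estimate. Sections~\ref{S4} and \ref{S5} contain the energy identity and the elliptic estimates, and Section~\ref{S6} proves the a priori estimate. The appendices deduce Theorem~\ref{Main} from it.

\section{Preliminaries}\label{S2}

With $\beta=\lambda^2/\nu^2$, the substitution $x=\nu x'$, $t=\nu\beta t'$, $v=\beta v'$, $\phi=\phi'-\ln\beta$ reduces \eqref{NSP} to $\nu=\lambda=1$, which we assume from now on. In terms of
\[
E:=\phi_x/v,\qquad N:=e^\phi,\qquad n:=vN,\qquad P:=N-E^2/2,\qquad \Pi:=K/v+P,
\]
the system gives
\begin{equation}\label{div}
v_t=u_x,\qquad u_t+\Pi_x=(u_x/v)_x,\qquad E_x=n-1,\qquad P_x=E .
\end{equation}
The reflection $(x,u)\mapsto(-x,-u)$ exchanges the two families, so we describe only the second wave. We also translate time, so that \emph{the data are prescribed at a large time $t_0$}, chosen in Appendix~\ref{AppA}. Throughout, $t\ge t_0$.

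Constants $C,c>0$ and $O(\cdot)$ depend only on $K$ and $V$. Constants $C_*$ and $O_*(\cdot)$ may also depend on the end states. None of them depends on the solution, on $t$, on $t_0$ or on the shifts. We write $o(1)$ for a quantity that becomes uniformly small when we first take $\delta_0$ small, depending on $K$ and $V$, and then $t_0$ large, depending on the end states. Integrals without a stated measure are taken in $x$.

\subsection{Smooth approximation of rarefaction wave}
Let $v_+\le v_m$. As in \cite{MN}, we use a smoothing with algebraic tails. Let $\mathsf w_t+\mathsf w\mathsf w_x=0$ and $\mathsf w(0,\cdot)=\mathsf w_0$, where $\mathsf w_0$ goes from $c_0/v_m$ to $c_0/v_+$ and $\mathsf w_0'$ is a multiple of $(1+x^2)^{-3}$. Then
\[
\bar v_2:=c_0/\mathsf w,\qquad \bar u_2:=u_m+c_0\ln(v_m/\bar v_2),\qquad \bar\phi_2:=-\ln\bar v_2
\]
solves \eqref{Euler}, and $\mu_2:=\partial_x\bar u_2=\bar v_2\mathsf w_x\ge0$.

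\begin{lemma}\label{rare}
For $t\ge1$ the following hold.
\begin{enumerate}
\item $\mu_2\le C_*/t$, and the first derivatives of $(\bar v_2,\bar u_2,\bar\phi_2)$ in $(t,x)$ are $O_*(\mu_2)$.
\item $\mu_2^2$ and the derivatives of orders $2,3,4$ are bounded by a function $\omega_2$ with $\omega_2\le C_*t^{-1/6}\mu_2$ and $\|\omega_2\|_{L^2}\le C_*t^{-13/12}$.
\item $|\bar v_2-v_m|+\mu_2\le C_*(t+|x|)^{-5}$ for $x\le0$.
\item $(\bar v_2,\bar u_2,\bar\phi_2)-U_2\to0$ uniformly as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $v_+<v_m$. Write $x=x_0+t\mathsf w_0(x_0)$ and $j=1+t\mathsf w_0'(x_0)$, so that $\partial_x=j^{-1}\partial_{x_0}$. Then $\mathsf w_x=\mathsf w_0'/j\le1/t$ and $\mathsf w_{xx}=\mathsf w_0''/j^3$. By induction, $|\partial_x^k\mathsf w|\le C_*\langle x_0\rangle^{-1}j^{-2}\mathsf w_x$ for $k=2,3,4$. Time derivatives are computed from $\mathsf w_t=-\mathsf w\mathsf w_x$, so we may take $\omega_2=C_*(\langle x_0\rangle^{-1}j^{-2}\mathsf w_x+\mathsf w_x^2)$. Now (2) follows from
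\[
\langle x_0\rangle^6j\ge t/C_*,\qquad \int\langle x_0\rangle^{-14}j^{-5}dx_0\le C_*t^{-13/6},\qquad \int\mathsf w_x^4\le C_*t^{-3}.
\]
If $x\le0$, then $|x_0|\ge|x|+c_0t/v_m$, which gives (3). For (4), note that $|\mathsf w-x/t|\le t^{-1/2}$ when $|x_0|\le\sqrt t$, and use monotonicity elsewhere.
\end{proof}

\subsection{Shock profile}
Let $v_+>v_m$, $\sigma=\sigma_2$ and $\delta:=|u_+-u_m|=\sigma(v_+-v_m)$. The profile is due to \cite{DLZ}. We recall its construction because we need relative bounds that are uniform in $v_m\in V$.

\begin{lemma}\label{shock}
For small $\delta_0$ there is a traveling wave $(v^S,u^S,\phi^S)(x-\sigma t)$ of \eqref{NSP} joining $U_m$ to $(v_+,u_+,-\ln v_+)$. The function $y=(v^S-v_m)/(v_+-v_m)$, normalized by $y(0)=1/2$, satisfies
\begin{equation}\label{prof}
y'=\delta y(1-y)(1+O(\delta)),\qquad -(u^S)'=\sigma(v^S)'=\delta y'=:\mu_2 .
\end{equation}
Moreover $(\phi^S)'=O(\mu_2)$, and the derivatives of the profile of orders $2,3,4$ are $O(\delta\mu_2)$.
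\end{lemma}

\begin{proof}
By \eqref{div}, we must have $u=u_m-\sigma(v-v_m)$ and
\[
\sigma v'/v=c_0^2/v_m-K/v-e^\phi+E^2/2-\sigma^2(v-v_m),\qquad \phi'=vE,\qquad E'=ve^\phi-1 .
\]
For $v_+=v_m$, the linearization at the rest point has characteristic polynomial $\tau(\tau^2+\tau/c_0-v_m)$ and null vector $(v_m,-1,0)$. Hence there is a $C^6$ center manifold. It is a graph over $v$, depends in a $C^6$ way on $(v_m,v_+)$, and contains both rest points. On it $v'=f(v)$ with $f(v_m)=f(v_+)=0$, so $f$ and $df/dv$ are $O(\delta)$ on $[v_m,v_+]$. There the first derivatives of $(v,u,\phi)$ along the flow are $O(|f|)$, and the next three are $O(\delta|f|)$. The first equation can be written as
\[
\sigma f=\sigma^2(v-v_m)(v_+-v)-E'+vE^2/2 .
\]
Therefore $(1+O(\delta))f=\sigma(v-v_m)(v_+-v)$, which gives the connecting orbit and \eqref{prof}.
\end{proof}

For a shock we set $(\bar v_2,\bar u_2,\bar\phi_2)=(v^S,u^S,\phi^S)(\xi)$, where $\xi=x-\sigma_2t-X_2$, and $\omega_2=0$.

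\subsection{Construction of approximate composite wave}
The vector $X$ has one component $X_i$ for each shock. It is a \emph{parameter}, held fixed when we differentiate in $t$. We call it \emph{admissible at time $t$} if
\begin{equation}\label{adm}
\sigma_i\big(X_i+\sigma_it/2\big)\ge0\quad\text{for each shock}.
\end{equation}
For admissible $X$, Lemma~\ref{rare}(3) also holds for shocks, by \eqref{prof}. Thus the first wave is essentially confined to $x<0$ and the second to $x>0$. Define $\mu=\mu_1+\mu_2$, where $\mu_i=|\partial_x\bar u_i|$, and
\[
\bar v=\bar v_1+\bar v_2-v_m,\qquad \bar u=\bar u_1+\bar u_2-u_m,\qquad \bar E=\frac{\partial_x\bar\phi_1}{\bar v_1}+\frac{\partial_x\bar\phi_2}{\bar v_2},
\]
\[
\bar n=1+\bar E_x,\qquad \bar N=e^{\bar\phi}=\frac{\bar n}{\bar v},\qquad \bar P=\bar N-\frac{\bar E^2}2,\qquad\bar\Pi=\frac K{\bar v}+\bar P,\qquad \bar z=-\frac{\bar E_t}{\bar N}.
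\]
Then $\bar v_t=\bar u_x$ exactly. The residuals are
\[
R_1=\bar\phi_x-\bar v\bar E,\qquad R_2=\bar u_t+\bar\Pi_x-\Big(\frac{\bar u_x}{\bar v}\Big)_x,\qquad R_3=\Big(\frac{(\bar u+\bar z)_x}{\bar v}\Big)_x+\bar E(\bar u+\bar z)_x-\bar z,
\]
and we put $R=|R_1|+|\partial_tR_1|+|R_2|+|R_3|$.

\begin{lemma}\label{comp}
For admissible $X$ we have $1/C_*\le\bar v\le C$, $\mu=o(1)$, $\bar n=1+o(1)$, and
\begin{gather}
\bar n_t=o(1)\mu,\qquad (1+\bar v^{-2})\,|(\bar v_x,\bar u_x,\bar E,\bar E_t,\bar z,\bar z_x)|=o(1)\sqrt\mu,\label{small}\\
R\le C_*\min\{\mu,t^{-7/6}\},\qquad \|R\|_{L^2}\le C_*t^{-13/12}.\label{res}
\end{gather}
If the second wave is a shock, then on $x>0$ the barred quantities differ from those of the exact profile by $O_*(t^{-5})$, and $R=O_*(t^{-5})$.
\end{lemma}

\begin{proof}
On the half-line of a rarefaction, $\mu\le C_*/t$. On the half-line of a shock, $\bar v=v_m+o(1)$, the bounds of Lemma~\ref{shock} hold with constants $C$, and the other wave contributes $O_*(t^{-5})$. This gives all assertions except those on $R$.

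Each residual is a smooth function of $\bar v$, $\bar E$ and the derivatives of $(\bar v,\bar u,\bar E)$. It vanishes when $\bar E$ and these derivatives vanish. For a single shock it is zero, since the profile is an exact solution; for $R_3$, see \eqref{zeq} below. For a single rarefaction the first-order terms cancel by \eqref{Euler}, leaving $O_*(\omega_i)$. Hence
\[
R\le C_*\big(\omega_1+\omega_2+\mu_1|\bar v_2-v_m|+\mu_2|\bar v_1-v_m|+\mu_1\mu_2\big).
\]
The last three terms are $O_*((t+|x|)^{-5})$, and the bounds on $R$ follow.
\end{proof}

\section{A priori estimate and proof of Theorem~\ref{Main}}\label{S3}

\subsection{Existence of local-in-time solution}
Let $Q(r)=r-1-\ln r$. If $v$ satisfies \eqref{data}, the Poisson equation has a unique solution with $\phi+\ln v\in H^1$, namely the minimizer of the strictly convex functional $\int(\phi_x^2/(2v)+Q(ve^\phi))$. The maximum principle gives $-\ln\sup v\le\phi\le-\ln\inf v$. By the implicit function theorem, $v\mapsto\phi$ is smooth from $H^1$ perturbations to $H^2$ perturbations. Thus \eqref{NSP} is the NS system with a force $-E$ that is locally Lipschitz from $H^1$ to $H^1$.

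The standard iteration for the NS system then gives a unique local \emph{strong solution}, meaning that
\[
\inf v>0,\qquad (v-v_0,u-u_0)\in C_tH^1_x,\qquad u_t,u_{xx}\in L^2_tL^2_x .
\]
It continues as long as $\|1/v\|_{L^\infty}+\|(v-v_0,u-u_0)\|_{H^1}$ stays bounded. The map $t\mapsto(v-v_0,u-u_0)\in H^1\times L^2$ is absolutely continuous. We call $t$ \emph{regular} if this map is differentiable at $t$ and \eqref{NSP} holds there. Almost every $t$ is regular.

\subsection{Construction of weight and shift}
A tilde denotes the difference between a quantity and its barred version, for example $\tilde P=P-\bar P$. Set
\[
r=\frac v{\bar v},\qquad s=\frac n{\bar n}=re^{\tilde\phi},\qquad\psi=\ln r,\qquad g=\frac{(r-1)^2}r,\qquad \tilde h=\tilde u-\psi_x,\qquad b=v\bar E-\bar\phi_x=\tilde v\bar E-R_1 .
\]
Then
\begin{equation}\label{rel}
\tilde\phi_x=v\tilde E+b,\qquad \tilde E_x=\bar n(s-1),\qquad \tilde P=\tilde N-\tfrac12\tilde E^2-\bar E\tilde E,\qquad \tilde P_x=\tilde E-\bar NR_1 .
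\end{equation}
For a constant $\kappa\in(0,1/4]$, fixed in Section~\ref{S61} in terms of $K$ and $V$, define
\begin{align*}
\eta&=\tfrac12(1-\kappa)\tilde u^2+\tfrac12\kappa\tilde h^2+KQ(r)+nQ(e^{-\tilde\phi})+\tfrac12v\tilde E^2, &\cE&=\int\eta,\\
\dd&=(1-\kappa)\frac{\tilde u_x^2}v+\kappa\Big(K\frac{\psi_x^2}v+v\tilde E^2+\bar n(s-1)\ln s\Big), &D&=\int\dd .
\end{align*}
We shall often use the elementary inequalities
\begin{equation}\label{elem}
|r-1|+v|\tilde E|\le C(\sqrt\eta+\eta),\quad |s-1|+|\ln s|\le C(\sqrt\dd+\dd),\quad Q(r)\le g,\quad Q(s)\le C\dd,\quad \frac1r\le g+2 .
\end{equation}

To a $2$-shock of strength $\delta$ we attach
\begin{equation}\label{weight}
\Lambda=\delta^{1/8},\quad \alpha=\delta^{7/4},\quad L=\delta^{-1}|\ln\delta|^2,\quad I=\{|\xi|\le L\},\qquad a_2=\int_{-\infty}^\xi(\Lambda y'+\alpha\mathbf 1_{I})\,d\xi' .
\end{equation}
For a $1$-shock, $a_1$ is defined by reflection. For a rarefaction, $a_i=0$. Let $a=1+a_1+a_2$, so that $1\le a\le1+o(1)$, and put
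\[
\cF(t,X)=\int a\,\eta^*,\qquad \eta^*:=\eta+\tilde Eb .
\]
At each time we take as shift a minimizer of $\cF(t,\cdot)$ over the admissible set \eqref{adm}. At a minimizer, $\sigma_i\partial_{X_i}\cF\ge0$ for each shock. The minimizer need not be continuous in $t$, and we replace it by a $C^1$ shift in Appendix~\ref{AppB}.

\subsection{A priori estimate}

\begin{proposition}\label{Apriori}
There are $\kappa$ and $\delta_0$, depending only on $K$ and $V$, such that the following holds under \eqref{weak} once $t_0$ exceeds a number depending only on $K$, $V$ and the end states. For every strong solution and every admissible $X$,
\begin{equation}\label{coer}
\tfrac12\cE-C_*\le\cF\le2\cE+C_* .
\end{equation}
If in addition $t$ is regular, $\cE\le3t^2$, and $\sigma_i\partial_{X_i}\cF\ge0$ for each shock, then
\begin{equation}\label{apr}
\partial_t\cF-\sum_{\rm shocks}\frac{\sigma_i}2\partial_{X_i}\cF+\frac\kappa2D\le C_*t^{-13/12}(1+\cE).
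\end{equation}
\end{proposition}

Theorem~\ref{Main} is deduced from this proposition in Appendices~\ref{AppA} and \ref{AppB}. The hypothesis $\cE\le3t^2$ will not restrict the data, because $t_0$ is free and the initial energy is $O(t_0)$.

\subsection{Main ideas for the proof of Proposition~\ref{Apriori}}
We follow the scheme of \cite{KV}: a sign condition on $\partial_X\cF$ makes the energy small near the shock, and a truncation then allows the use of a nonlinear Poincar\'e inequality. The convex combination of two kinetic energies in $\eta$ is the $\kappa$-entropy of \cite{BDZ}. A dissipation of the form $(n-1)\ln n$ was used in \cite{ZZZ}.

The Poisson coupling requires further ingredients. First, $\eta^*$ obeys an exact balance law, which replaces the quadratic modulation of \cite{KKS,Sh}. Second, the flux in this law contains the nonlocal quantity $E_t$. We control it by the viscous dissipation, without any pointwise bound on $v$, through the inequality $E^2<2e^\phi$. Third, the plateau $\alpha\mathbf 1_I$ in the weight makes the perturbation small on all of $I$, while outside $I$ the derivative of the weight is smaller than any power of $\delta$.

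\section{Energy estimates}\label{S4}

\begin{lemma}\label{Id}
At regular times,
\begin{equation}\label{id}
\eta^*_t+q_x+\dd=-\bar u_x\cP+\mathcal R,
\end{equation}
where
\begin{align*}
q&=\tilde u\tilde\Pi-(1-\kappa)\tilde u\psi_t-\kappa\tilde E\ln s-\tilde E_t\tilde\phi,\qquad\qquad \cP=\frac{Kg}{\bar v}-(r-1)\tilde N-\frac{\tilde E^2}2,\\
\mathcal R&=\bar n_t\big(Q(r)-Q(s)\big)+(\bar E_t-\kappa\bar E)\tilde v\tilde E-\Big(\frac1v-\frac1{\bar v}\Big)\Big((1-\kappa)\bar u_x\tilde u_x+\kappa K\frac{\bar v_x}{\bar v}\psi_x\Big)\\
&\quad-(\tilde u-\kappa\psi_x)R_2-\kappa\bar NR_1\psi_x+(\kappa R_1-\partial_tR_1)\tilde E .
\end{align*}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{psit}
\psi_t=\frac{\tilde u_x}v+\bar u_x\Big(\frac1v-\frac1{\bar v}\Big),\qquad \tilde u_t+\tilde\Pi_x=\psi_{tx}-R_2,\qquad \tilde h_t+\tilde\Pi_x=-R_2 .
\end{equation}
Hence the time derivative of the first three terms of $\eta$ is
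\begin{equation}\label{ion}
-\big(\tilde u\tilde\Pi-(1-\kappa)\tilde u\psi_t\big)_x+\tilde u_x\tilde P-(1-\kappa)\tilde u_x\psi_t+\kappa\psi_x\tilde\Pi_x-\bar u_x\frac{Kg}{\bar v}-(\tilde u-\kappa\psi_x)R_2 .
\end{equation}
By \eqref{rel} and $\psi=\ln s-\tilde\phi$,
\[
\psi_x\tilde\Pi_x=-K\frac{\psi_x^2}v-K\frac{\bar v_x}{\bar v}\Big(\frac1v-\frac1{\bar v}\Big)\psi_x-\bar NR_1\psi_x+(\tilde E\ln s)_x-\bar n(s-1)\ln s-v\tilde E^2-\tilde Eb .
\]
Next, $nQ(e^{-\tilde\phi})=n\tilde\phi-n+v\bar N$. Using $n\phi_t=n_t-Nu_x$, $\bar\phi_t=\bar n_t/\bar n-\bar u_x/\bar v$ and $n_t=\bar n_t+\tilde E_{tx}$, we get
\begin{align*}
\big(nQ(e^{-\tilde\phi})\big)_t&=n_t\tilde\phi-(u_x+v\bar\phi_t)\tilde N\\
&=(\tilde E_t\tilde\phi)_x-\tilde E_t(v\tilde E+b)-\tilde u_x\tilde N+\bar u_x(r-1)\tilde N+\bar n_t\big(Q(r)-Q(s)\big),\\
\big(\tfrac12v\tilde E^2+\tilde Eb\big)_t&=\tilde E_t(v\tilde E+b)+\tfrac12u_x\tilde E^2+\tilde E\big(\tilde u_x\bar E+\tilde v\bar E_t-\partial_tR_1\big).
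\end{align*}
In the sum of these two identities the terms containing $\tilde u_x$ add up to $-\tilde u_x\tilde P$. Adding \eqref{ion} gives \eqref{id}.
\end{proof}

Put $H_i=\int\mu_ig$ and $H=H_1+H_2$.

\begin{lemma}\label{Rem}
$\int a|\mathcal R|\le o(1)(D+H)+C_*t^{-13/12}(1+\cE)$.
\end{lemma}

\begin{proof}
Note that $\tilde v^2/v=\bar vg$ and $v(1/v-1/\bar v)^2=g/\bar v$. By \eqref{small} and \eqref{elem}, the first line of $\mathcal R$ is $o(1)(\dd+\mu g)$. The second line is at most $C_*R\sqrt\eta+R|\tilde E|$, and
\[
R|\tilde E|\le t^{-1/2}v\tilde E^2+C_*t^{1/2}R^2(g+2)\le o(1)(\dd+\mu g)+C_*t^{1/2}R^2
\]
by \eqref{res}. Integrate and use \eqref{res} again.
\end{proof}

\section{Elliptic estimates}\label{S5}

The first estimate is an analogue of Modica's gradient bound \cite{Mo}. Let $S=\sqrt N=e^{\phi/2}$.

\begin{lemma}\label{Mod}
We have $E^2<2N$ and $|S_x|\le n/\sqrt2$. For every $\varepsilon>0$,
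\begin{equation}\label{Einf}
\|\tilde E\|_{L^\infty}\le\varepsilon\cE+C_*(\varepsilon).
\end{equation}
Moreover, \eqref{coer} holds, and
\begin{equation}\label{Ppos}
\cP\ge cg-C_*\dd .
\end{equation}
\end{lemma}

\begin{proof}
The function $P$ tends to $1/v_\pm>0$ at infinity. At a critical point $E=P_x=0$, so $P=N>0$ there. Hence $P>0$ everywhere, that is, $E^2<2N$. Since $S_x=SvE/2$, the bound on $S_x$ follows.

On the bounded set where $\phi>\|\bar\phi\|_{L^\infty}+1+1/\varepsilon$, we have $\eta\ge n(\tilde\phi-1)\ge n/\varepsilon$. Integrating $|S_x|$ over this set gives $\sqrt2\sup S\le\varepsilon\cE+C_*(\varepsilon)$, and hence \eqref{Einf}. By \eqref{elem},
\[
|\tilde Eb|\le C|\bar E|(1+\eta)+(C|\bar E|+R)|\tilde E| .
\]
Here $\bar E=o(1)$ and $\|\bar E\|_{L^1}+\|R\|_{L^1}\le C_*$. Thus \eqref{Einf}, with $\varepsilon$ small depending on the end states, gives \eqref{coer}.

Let $r_0=\min\{1/4,K/48\}$. Since $\tilde N=\bar N(s/r-1)$,
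\begin{equation}\label{P2}
\cP=\frac{(K+\bar n)g}{\bar v}-\bar N\,\frac{r-1}r\,(s-1)-\frac{\tilde E^2}2 .
\end{equation}
If $r\ge r_0$, then $|r-1|/r\le C\min\{1,\sqrt g\}$ and $\tilde E^2\le C_*\dd$. By \eqref{elem} and Young's inequality, $\cP\ge Kg/\bar v-C_*\dd$. If $r<r_0$, we use
\[
\frac{Kg}{\bar v}\ge\frac K{2v},\qquad -(r-1)\tilde N\ge N-\bar N(s+1),\qquad N-\frac{\tilde E^2}2\ge\bar E\tilde E\ge-\frac K{4v}-C\dd ,
\]
where the last chain relies on $N>E^2/2$. As $s\le2+C\dd$ and $\bar N\le2/\bar v$, we obtain
\[
\cP\ge\frac1{\bar v}\Big(\frac K{4r}-6\Big)-C_*\dd\ge\frac{Kg}{8\bar v}-C_*\dd .
\]
Since $\bar v\le C$, this proves \eqref{Ppos}.
\end{proof}

The second estimate concerns $z:=-E_t/N$, the velocity of the electrons relative to the ions. With $\zeta=z-\bar z$, we have
\begin{equation}\label{Et}
\tilde E_t=-N\zeta-\tilde N\bar z .
\end{equation}

\begin{lemma}\label{Zest}
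At regular times,
\[
Z:=\int\Big(\frac{\zeta_x^2}v+(1+n)\zeta^2\Big)\le C(D+H)+t^{-2},\qquad \sup_x S\zeta^2\le CZ .
\]
\end{lemma}

\begin{proof}
From $n_t=E_{tx}=-(Nz)_x$ we get $\phi_t=-(u+z)_x/v-Ez$. On the other hand, $\phi_{tx}=(vE)_t=Eu_x-nz$. Comparing the two,
\begin{equation}\label{zeq}
\Big(\frac{(u+z)_x}v\Big)_x+E(u+z)_x=z .
\end{equation}
Subtract the definition of $R_3$, multiply by $\zeta\in H^1$, and use $\int E\zeta\zeta_x=-\frac12\int(n-1)\zeta^2$. With $\bar f=(\bar u+\bar z)_x$, this gives
\[
\int\Big(\frac{\zeta_x^2}v+\frac{1+n}2\zeta^2\Big)=\int\Big(-\frac{\zeta_x\tilde u_x}v-\zeta_x\bar f\Big(\frac1v-\frac1{\bar v}\Big)+E\tilde u_x\zeta+\tilde E\bar f\zeta+R_3\zeta\Big).
\]
Lemma~\ref{Mod} yields $|E\tilde u_x\zeta|\le\sqrt{2n}\,|\zeta|\,|\tilde u_x|/\sqrt v$. Therefore
\[
Z\le C\int\Big(\frac{\tilde u_x^2}v+\bar f^2\Big(\frac g{\bar v}+\frac{\tilde E^2}{1+n}\Big)+R^2\Big).
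\]
If $r\ge1/2$, then $\tilde E^2\le C\dd/\bar v$. If $r<1/2$, then $\tilde E^2/(1+n)\le4/v+2\bar E^2\le Cg/\bar v$, again by Lemma~\ref{Mod}. The first claim now follows from \eqref{small} and \eqref{res}. The second follows from $|(S\zeta^2)_x|\le n\zeta^2+2\sqrt n|\zeta||\zeta_x|/\sqrt v$.
\end{proof}

\section{Proof of the a priori estimate}\label{S6}

We work under the hypotheses of \eqref{apr}. In Sections~\ref{S61}--\ref{S63} the second wave is a shock. We write $\sigma=\sigma_2$, $a'=\partial_xa_2\le C\Lambda\delta$, $T=\{|\xi|>L\}$, and
\[
Y=\partial_{X_2}\cF\ge0,\qquad A=\int a'\eta,\qquad A_T=\int_Ta'\eta .
\]
By \eqref{id}, the contribution of this shock to $\partial_t\cF$ is $\cJ_I+\cJ_T$, where
\[
\cJ_\Omega=\int_\Omega\big(a'(q-\sigma\eta^*)+a\mu_2\cP\big).
\]
By \eqref{prof}, $y'\le C\delta e^{-\delta|\xi|/2}$. Hence, for each fixed $k$ and small $\delta_0$,
\begin{equation}\label{tiny}
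\sup_T|\xi|^ky'+\int_T|\xi|^ky'\le\delta^{10}.
\end{equation}
By \eqref{adm}, $x\le0$ implies $\xi\le-\sigma t/2$. In particular $I\subset\{x>0\}$.

\subsection{Localization of the energy}\label{S61}

\begin{lemma}\label{Loc}
We have
\begin{equation}\label{Y}
Y=-A+\int\mu_2\Big(c_0(r-1)-(1-\kappa)\tilde u-\kappa\tilde h+o(1)(\sqrt\eta+\eta)\Big)+O_*(t^{-3}).
\end{equation}
Moreover, with a constant $C_0$ independent of $\kappa$,
\begin{equation}\label{A}
A+Y\le C_0\delta^2/\Lambda,
\end{equation}
and
\begin{equation}\label{core}
\|(\psi,\tilde\phi,\tilde E)\|_{L^\infty(I)}^2\le C(A/\alpha+t^{-2})=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $\partial=\partial_{X_2}$. Then $\partial\bar u=\mu_2$, $\partial\psi=\mu_2/(\sigma\bar v)$, $\bar n\partial\bar\phi=\partial\bar n+\bar n\partial\psi$, and
\[
\partial\eta^*=-\mu_2\big((1-\kappa)\tilde u+\kappa\tilde h\big)-\kappa\tilde h\,\partial\psi_x+K(r-1)\partial\psi-\bar n(s-r)\partial\bar\phi-\tilde E\,\partial\bar\phi_x-b\,\partial\bar E .
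\]
We integrate $a\tilde E\,\partial\bar\phi_x$ by parts and use \eqref{rel}. The terms in $s$ cancel, leaving
\begin{align*}
Y={}&-A-\int\tilde E\big(a'b-a_x\partial\bar\phi\big)\\
&+\int a\Big((K\partial\psi+\bar n\partial\bar\phi)(r-1)-\mu_2\big((1-\kappa)\tilde u+\kappa\tilde h\big)-\kappa\tilde h\,\partial\psi_x-b\,\partial\bar E\Big).
\end{align*}
By \eqref{Einf}, $\cE+\|\tilde E\|_{L^\infty}\le C_*t^2$. So the integrals over $x<0$, and the term containing $\partial_xa_1$, are exponentially small in $t$. On $x>0$, Lemmas~\ref{shock} and \ref{comp} give
\begin{gather*}
K\partial\psi+\bar n\partial\bar\phi=c_0\mu_2(1+O(\delta)),\qquad|\partial\psi_x|+|\partial\bar E|\le C\delta\mu_2,\\
|b|\le C|r-1|+C_*t^{-5},\qquad |b-\partial\bar\phi|\le C\mu_2v+C_*t^{-5}(1+v).
\end{gather*}
In the last bound we used $\partial\bar\phi=-\bar\phi_x+O_*(t^{-5})$. Together with \eqref{elem}, this proves \eqref{Y}.

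The bracket in \eqref{Y} is bounded by $C(\sqrt\eta+\eta)$ with $C$ independent of $\kappa$. Since $\mu_2=\delta y'\le(\delta/\Lambda)a'$,
\[
0\le Y\le-A+C\delta\sqrt{A/\Lambda}+C(\delta/\Lambda)A+C_*t^{-3}\le-A/2+C\delta^2/\Lambda .
\]
This gives \eqref{A}, and thus $\int_I\eta\le A/\alpha\le C\delta^{1/8}$.

If $\varepsilon=\int_I(f_x^2+\min\{1,f^2\})$ is small, then $f^2\le C\varepsilon$ on $I$. We apply this first to $\psi$, using $\psi_x^2\le C\eta$. We then apply it to $\tilde\phi$, using $\tilde\phi_x=v\tilde E+b$ and
\[
nQ(e^{-\tilde\phi})=\bar nr\big(1-e^{\tilde\phi}+\tilde\phi e^{\tilde\phi}\big)\ge c\min\{1,\tilde\phi^2\}.
\]
Finally we apply it to $\tilde E$, using $\tilde E_x=\bar n(e^{\psi+\tilde\phi}-1)$. This proves \eqref{core}.
\end{proof}

We shall use the nonlinear Poincar\'e inequality of Kang and Vasseur.

\begin{lemma}[{\cite[Proposition~3.3]{KV}}]\label{KV}
For each $C_1>0$ there is $\theta\in(0,1)$ such that, if $\int_0^1W^2dy\le C_1$ and $\sqrt{y(1-y)}\,W_y\in L^2(0,1)$, then
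\[
\int_0^1\Big((1+\theta)W^2+\frac23W^3+\theta|W|^3\Big)dy\le\frac1\theta\Big(\int_0^1(W^2+2W)\,dy\Big)^2+(1-\theta)\int_0^1y(1-y)W_y^2\,dy .
\]
\end{lemma}

We take $C_1=4C_0+1$ and \emph{fix $\kappa=\theta/4$}.

\subsection{Estimate near the shock}
On $I$ let $\chi=c_0(1/r-1)=o(1)$ and $\ell=|\tilde u-\chi|$. Let $w$ be the truncation of $\tilde u|_I$ at the levels $\pm\|\chi\|_{L^\infty(I)}$, extended continuously by constants to $T$. Then $w=o(1)$, and on $I$
\[
|w|\le|\tilde u|,\qquad|w_x|\le|\tilde u_x|,\qquad|w-\tilde u|\le\ell,\qquad|w-\chi|\le\min\{\ell,o(1)\}.
\]
We also regard $w$ as a function of $y\in(0,1)$. The good terms are
\[
G=\delta\int_0^1w^2dy+\int_Ia'\ell^2+A_T,\qquad\Gamma=G+D .
\]
By \eqref{core}, on $I$ we have
\[
|\psi_x|+|\tilde E|+|\ln s|\le C\min\{\sqrt\eta,\sqrt\dd\},\qquad |\tilde u|+|\chi|+|\tilde\phi|\le C\sqrt\eta,\qquad\eta\le C(w^2+\ell^2+\dd).
\]
Since $\|w\|_{L^\infty}^2\le C\int_0^1w^2dy+CL\int w_x^2$ and $1\le\alpha L^2=o(1)\Lambda/\delta$, it follows that
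\begin{equation}\label{AG}
\|w\|_{L^\infty}^2\le CL\Gamma,\qquad\alpha\int_I\eta\le C\alpha L^2\Gamma,\qquad A\le C(\Lambda/\delta)\Gamma .
\end{equation}

\begin{lemma}\label{Near}
We have $\int_I\mu_2g\le CG$ and
\[
\cJ_I-\frac\sigma2Y\le(1-\kappa)\int_I\dd-c(G-A_T)+o(1)(\Gamma+Z)+C_*t^{-2}.
\]
\end{lemma}

\begin{proof}
The first claim follows from $g\le C(w^2+\ell^2)$.

\emph{Step 1: expansion of $\cJ_I$.} We have $nQ(e^{-\tilde\phi})=\bar n\big(Q(r)-(s-1)\psi+s\ln s-s+1\big)$ and $c_0^2Q(r)=\frac12\chi^2-\frac2{3c_0}\chi^3+O(\chi^4)$. Hence on $I$
\begin{equation}\label{etaexp}
\eta=\frac{\tilde u^2+\chi^2}2-\frac{2\chi^3}{3c_0}+O\big(\chi^4+\delta\eta+\sqrt{\eta\dd}\big).
\end{equation}
Also $\tilde\Pi=\sigma\chi+O(\delta\sqrt\eta+\sqrt\dd)$. With \eqref{psit} and \eqref{Et}, this gives
\[
q-\sigma\eta^*=-\frac\sigma2\ell^2+\frac{2\sigma}{3c_0}\chi^3+O\big(\chi^4+\delta\eta+\sqrt\eta(\sqrt\dd+|\zeta|)\big)+O_*(t^{-5}).
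\]
Here $\sigma/c_0=1/v_m+O(\delta)$, and $|\chi^3-w^3|+\chi^4\le o(1)(|w|^3+\ell^2)$ by Young's inequality. By \eqref{A} and \eqref{AG},
\begin{gather*}
\int_Ia'\big(\delta\eta+\sqrt\eta(\sqrt\dd+|\zeta|)\big)\le\delta A+C\sqrt{\Lambda\delta A(D+Z)}\le C\Lambda(\Gamma+Z),\\
\alpha\int_I|w|^3\le C\|w\|_{L^\infty}^2\sqrt{\alpha LA}\le C\sqrt{\alpha L^3A}\;\Gamma=o(1)\Gamma ,
\end{gather*}
since $\alpha L^3A\le C\delta^{5/8}|\ln\delta|^6$. Next, \eqref{P2} gives
\[
a\cP=(1+o(1))\frac{w^2}{v_m}+O\big(|w|(\ell+\sqrt\dd)+\ell^2+\dd\big),
\]
and $\int_I\mu_2(\ell^2+\dd)=o(1)\Gamma$. By \eqref{tiny} and \eqref{AG}, integrals in $y$ may be extended over $T$ at a cost $o(1)\Gamma$. Altogether,
\begin{equation}\label{JI}
\cJ_I\le-\frac\sigma2\int_Ia'\ell^2+\frac1{v_m}\int_0^1\Big(\delta w^2+\frac23\Lambda w^3+o(1)\Lambda|w|^3\Big)dy+o(1)(\Gamma+Z)+C_*t^{-2}.
\end{equation}

\emph{Step 2: expansion of $Y$.} Let $Y_0=-\int_0^1(\Lambda w^2+2\delta w)\,dy$. By \eqref{etaexp} and $c_0(r-1)=-r\chi$, on $I$ we have
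\[
|\eta-w^2|\le C\sqrt\eta\,\varrho,\qquad\big|c_0(r-1)-(1-\kappa)\tilde u-\kappa\tilde h+o(1)\sqrt\eta+2w\big|\le C\varrho,
\]
where $\varrho=\ell+\sqrt\dd+o(1)|w|$. By \eqref{AG},
\[
B:=A_T+\alpha\int_I\eta+\Lambda\int_Iy'\varrho^2\le o(1)(\Lambda/\delta)\Gamma .
\]
Then \eqref{Y}, \eqref{tiny} and the Cauchy--Schwarz inequality give
\[
|Y-Y_0|\le C\big(\sqrt A+\delta/\sqrt\Lambda\big)\sqrt B+C(\delta/\Lambda)A+C\delta^{10}\|w\|_{L^\infty}+C_*t^{-3}.
\]
By \eqref{A} and \eqref{AG}, $A^2\le C\delta\Gamma$, so $|Y-Y_0|^2\le o(1)\delta\Gamma+C_*t^{-6}$. Since $0\le Y\le C_0\delta^2/\Lambda$, we conclude that
\begin{equation}\label{Y0}
Y_0^2/\delta\le o(1)(Y+\Gamma)+C_*t^{-6}.
\end{equation}

\emph{Step 3: the Poincar\'e inequality.} Let $W=\Lambda w/\delta$. Since $w^2\le4\eta$ on $I$, \eqref{A} and \eqref{tiny} give $\int_0^1W^2dy\le C_1$. Lemma~\ref{KV}, multiplied by $\delta^3/\Lambda^2$, reads
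\[
\int_0^1\Big((1+\theta)\delta w^2+\frac23\Lambda w^3+\theta\Lambda|w|^3\Big)dy\le\frac{Y_0^2}{\theta\delta}+(1-4\kappa)\,\delta\int_0^1y(1-y)w_y^2\,dy .
\]
By \eqref{prof} and \eqref{core}, the last term is at most
\[
(1-4\kappa)(1+o(1))\,v_m\int_I\frac{\tilde u_x^2}v\le(1-\kappa)v_m\int_I\dd .
\]
Combining this with \eqref{JI} and \eqref{Y0} proves the lemma.
\end{proof}

\subsection{Estimate away from the shock}\label{S63}
On $T$ the perturbation may be large. We need bounds that are at most linear in the dissipation.

\begin{lemma}\label{Far}
We have
\[
\int_T\Big(a'\big(|q|+|\tilde Eb|\big)+\mu_2\big(|\cP|+g\big)\Big)\le o(1)(\Gamma+Z)+C_*t^{-2}.
\]
In particular, $\cJ_T\le-\sigma A_T+o(1)(\Gamma+Z)+C_*t^{-2}$.
\end{lemma}

\begin{proof}
Let $\cD=D+Z+A+t^{-2}$. By \eqref{AG}, $\cD\le C(\Gamma+Z)/\delta+t^{-2}$. For $\xi\in T$, write $f_1\prec f_2$ if $|f_1|\le|\xi|^kf_2$ for an absolute constant $k$. This notation absorbs constants $C$ and powers of $1/\delta$, because $|\xi|>L$. Constants $C_*$ occur only if the segment from $0$ to $\xi$ meets $\{x<0\}$. In that case $|\xi|\ge\sigma t_0/2$, so they are absorbed too. By \eqref{res}, both $R$ and $\|R\|_{L^2}$ are at most $\sqrt\cD$.

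\emph{Step 1: pointwise bounds.} By \eqref{core}, the values of $\psi$, $\tilde E$ and $\tilde P$ at $\xi=0$ are $\prec\sqrt\cD$. We integrate from $0$ to $\xi$ the relations
\[
|(r^{-1/2})_x|\le C\sqrt\dd,\qquad|\tilde E_x|\le C(\sqrt\dd+\dd),\qquad\tilde P_x=\tilde E-\bar NR_1 .
\]
This gives
\begin{equation}\label{pt}
r^{-1/2}-1\prec\sqrt\cD,\qquad|1/r-1|+|\tilde E|+|\tilde P|\prec\sqrt\cD+\cD .
\end{equation}
Put
\[
\Theta=\cD+\dd+\zeta^2+\sqrt\eta\,(1+\sqrt\cD)(\sqrt\cD+\sqrt\dd).
\]
Since $A\le\min\{1,\cD\}$, \eqref{tiny} and the Cauchy--Schwarz inequality give, for each fixed $k$,
\begin{equation}\label{Theta}
\int_Ta'|\xi|^k\Theta\le C\delta^{10}\cD+C\delta^5\sqrt A\,(1+\sqrt\cD)\sqrt\cD\le C\delta^5\cD .
\end{equation}
As $\mu_2\le a'$, every term that is $\prec\Theta$ obeys the desired bound. By \eqref{pt} and \eqref{psit}, this applies to $\tilde u\tilde\Pi$ and $\tilde u\psi_t$. It remains to treat
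\begin{equation}\label{left}
g,\qquad\cP,\qquad\tilde Eb,\qquad\tilde E\ln s,\qquad\tilde E_t\tilde\phi=-(N\zeta+\tilde N\bar z)\tilde\phi .
\end{equation}
Fix a large absolute constant $k_0$. At points where $\cD\le|\xi|^{-k_0}$, \eqref{pt} and \eqref{rel} show that $r$ and $N/\bar N$ lie in $[1/2,2]$ and that $\psi,\tilde\phi,\tilde E\prec\sqrt\cD$. There all terms in \eqref{left} are $\prec\cD+\zeta^2$. So from now on we may assume $1\prec\cD$.

\emph{Step 2: the terms $g$, $\cP$ and $\tilde Eb$.} We have $g\le r+1/r$ and
\[
\cP=Kg/\bar v+\bar N(r-s)+\tilde P+\bar E\tilde E .
\]
By \eqref{pt} and \eqref{elem}, $|\cP|+g$ is at most $C\eta/\bar v$ plus a term $\prec\Theta$. Splitting at $x=0$ and using $\cE\le3t^2$ on $x<0$, we get
\[
\int_T\mu_2\,\eta/\bar v\le C(\delta/\Lambda)A_T+C_*t^{-2}.
\]
Also $\tilde Eb\prec|\tilde E|+\sqrt{v\dd}\prec\cD+(1+\sqrt\eta)\sqrt\dd\prec\Theta$.

\emph{Step 3: the last two terms where $S\le|\xi|^3$.} Here $\tilde E$, $\tilde N$ and $N\tilde\phi$ are $\prec1$, by Lemma~\ref{Mod}. Moreover $|\ln s|\le C(1+\dd)$ and
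\[
|\tilde\phi|\le|\ln s|+2(r^{1/2}+r^{-1/2})\prec\Theta .
\]
Thus $\tilde E\ln s$ and $\tilde E_t\tilde\phi$ are $\prec\Theta$.

\emph{Step 4: the last two terms where $S>|\xi|^3$.} Let $M(\xi)=|\int_0^\xi\eta\,d\xi'|$. We claim that at such a point
\begin{equation}\label{SM}
S\le CD,\qquad S\phi\le CM .
\end{equation}
By \eqref{core}, $S\le C$ at $\xi=0$. Since $|S_x|\le n\le C(1+\dd)$, we get $S\le C|\xi|+CD$, and the first bound follows.

For the second, note that $|\bar\phi|\le\ln|\xi|$ on the segment from $0$ to $\xi$. On the part of this segment where $S\ge\xi^2$, we therefore have $\eta\ge n(\tilde\phi-1)\ge n\phi/4$, and so
\[
|(S\phi)_x|=(\phi+2)|S_x|\le2n\phi\le8\eta .
\]
Hence $S\phi\le4\xi^2\ln|\xi|+8M$. As $S\phi>6|\xi|^3\ln|\xi|$, this proves \eqref{SM}.

At such a point we also have $|\tilde E|\le CS$, $|\tilde\phi|\le2\phi$, $|\tilde N|\le N=S^2$ and $1\le CD$. By \eqref{SM} and Lemma~\ref{Zest},
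\[
|\tilde E\ln s|\le CM(D+\dd),\qquad|\tilde E_t\tilde\phi|\le CS\phi\,\big(\sqrt S\,\sqrt{S\zeta^2}+S\big)\le CM(D+Z).
\]
By \eqref{prof}, $y'(\xi)\le Cy'(\xi')$ for $\xi'$ between $0$ and $\xi$, and $\min\{y,1-y\}\le Cy'/\delta$. The first fact gives $a'M\le CA$ on $T$. The second, with Fubini's theorem, gives $\int_Ta'M\le CA/\delta$. So these terms contribute at most $C(A/\delta)(D+Z)$, and $A/\delta\le C\delta^{7/8}$ by \eqref{A}.
\end{proof}

\subsection{Proof of Proposition~\ref{Apriori}}
The bound \eqref{coer} is part of Lemma~\ref{Mod}. To prove \eqref{apr}, multiply \eqref{id} by $a$ and integrate. The integration by parts is justified because $q\in W^{1,1}(\R)$ at regular times.

If the $i$-th wave is a shock, Lemmas~\ref{Near} and \ref{Far}, reflected when $i=1$, bound its contribution together with $-\frac{\sigma_i}2\partial_{X_i}\cF$ by
\[
(1-\kappa)\int_{I_i}\dd-cH_i+o(1)(D+Z)+C_*t^{-2}.
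\]
Here $I_i$ is the interval in \eqref{weight}, and $I_1$, $I_2$ lie in different half-lines. If the $i$-th wave is a rarefaction, then \eqref{Ppos} bounds its contribution by
\[
-\int a\mu_i\cP\le-cH_i+C_*t^{-1}D .
\]
Since $a\ge1$, Lemma~\ref{Rem} yields
\[
\partial_t\cF-\sum_{\rm shocks}\frac{\sigma_i}2\partial_{X_i}\cF\le-\kappa D-cH+o(1)(D+H+Z)+C_*t^{-13/12}(1+\cE).
\]
By Lemma~\ref{Zest}, the $o(1)$ term can be absorbed. This proves \eqref{apr}.\qed

\appendix

\section{Global-in-time existence}\label{AppA}

On the maximal interval of existence, let $\cM(t)$ be the infimum of $\cF(t,X)$ over admissible $X$. If there is no shock, $\cM=\cF$. In the variables $\hat X_i=X_i+\sigma_it/2$, the admissible set is a fixed closed cone, and the time derivative of $\cF$ at fixed $\hat X$ is $\partial_t\cF-\sum\frac{\sigma_i}2\partial_{X_i}\cF$.

As $|\hat X|\to\infty$ in this cone, $\|\tilde u\|_{L^2}\to\infty$ locally uniformly in $t$. By \eqref{coer}, minimizers therefore exist and are locally bounded in $t$. The functional $\cF$ is $C^1$ in $(t,\hat X)$ and in $(v-v_0,u-u_0)\in H^1\times L^2$. Hence $\cM$ is locally absolutely continuous.

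Let $t$ be a regular time at which $\cM$ is differentiable and $\cM(t)\le t^2$. At any minimizer, $\cE\le3t^2$ by \eqref{coer}. For $\tau>0$, $\cM(t+\tau)$ is at most the value of $\cF$ at time $t+\tau$ and the same $\hat X$. So Proposition~\ref{Apriori} gives
\begin{equation}\label{M}
\cM'+\frac\kappa2D\le C_*t^{-13/12}(\cM+C_*),
\end{equation}
where $D$ is evaluated at that minimizer and $\cM+C_*\ge1$.

At time $t_0$ and for $X=0$, the approximate wave differs from the end states only on an interval of length $O_*(t_0)$, up to tails bounded in $L^2$. Its derivatives are bounded in $L^2$. Hence $\cM(t_0)\le C_{\rm in}t_0$, where $C_{\rm in}\ge1$ depends on the data but not on $t_0$. By Gronwall's inequality, $\cM(t)\le C_*C_{\rm in}t_0$ as long as $\cM\le t^2$ has held up to time $t$. We now fix $t_0>C_*C_{\rm in}$, large enough also for Proposition~\ref{Apriori}. By continuity, $\cM(t)\le C_*C_{\rm in}t_0<t^2$ on the whole interval of existence.

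From here on, $C$ may depend on the data and on $t_0$. At minimizers $\cE\le C$. As in Kanel's argument \cite{Ka},
\[
\Big|\int_0^{\psi(x)}\sqrt{Q(e^\tau)}\,d\tau\Big|\le\|\psi_x\|_{L^2}\Big(\int Q(r)\Big)^{1/2}\le C,
\]
so $\psi$ is bounded. Thus $v$, $1/v$ and $\phi$ are bounded, and so are the $L^2$ norms of $\psi$, $\tilde u$, $\tilde\phi$, $v_x$ and $E$.

Since $\|u_x\|_{L^2}^2\le C(1+D)$, \eqref{M} bounds the integral of $\|u_x\|_{L^2}^2$ over time intervals of length at most one. Multiply the momentum equation by $-u_{xx}$ and use $\|u_xv_x\|_{L^2}^2\le C\|u_x\|_{L^2}\|u_{xx}\|_{L^2}$. This gives
\[
\frac d{dt}\|u_x\|_{L^2}^2+\frac1C\|u_{xx}\|_{L^2}^2\le C\big(1+\|u_x\|_{L^2}^2\big).
\]
Hence $\|u_x\|_{L^2}$ is uniformly bounded, as is the integral of $\|u_t\|_{L^2}^2$ over time intervals of length at most one. The solution is therefore global and satisfies the bounds of Theorem~\ref{Main}.

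\section{Time-asymptotic behavior}\label{AppB}

The time-differentiated Poisson equation
\[
-(\phi_{tx}/v)_x+n\phi_t=-(Eu_x/v)_x-Nu_x
\]
gives $\|\phi_t\|_{L^2}\le C$. By Appendix~\ref{AppA} and interpolation, $t\mapsto(v,u,\phi)$ is then uniformly continuous with values in $L^\infty$. At fixed $\hat X$, the approximate wave is uniformly Lipschitz in $t$. Hence
\[
\vartheta(t):=\inf_{X\ \rm admissible}\|(\tilde v,\tilde u,\tilde\phi)(t)\|_{L^\infty}
\]
is uniformly continuous. At a minimizer of $\cF$, interpolation and \eqref{rel} give
\[
\|(\psi,\tilde u)\|_{L^\infty}^4\le CD,\qquad\|\tilde\phi\|_{L^\infty}^2\le C\|\tilde\phi_x\|_{L^2}\le C\big(\sqrt D+\|\psi\|_{L^\infty}+t^{-1}\big).
\]
So $\min\{1,\vartheta^8\}\le C(D+t^{-2})$, and by \eqref{M} the left side is integrable on $(t_0,\infty)$. Therefore $\vartheta(t)\to0$.

Moreover, $\bar\phi-(\bar\phi_1+\bar\phi_2+\ln v_m)\to0$ uniformly. With Lemma~\ref{rare}(4), this proves \eqref{conv} for some admissible, possibly discontinuous, shifts $X_i^0(t)$.

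It remains to regularize the shifts. Consider a $2$-shock and let $\gamma(t)=\sigma t+X_2^0(t)\ge\sigma t/2$. Then $(v,u)(t,x)-(v^S,u^S)(x-\gamma(t))\to0$ uniformly on $x>0$. Choose $0\le\varpi\in C_c^\infty(-1,1)$ with $\varpi\not\equiv0$. For $p>1$ and $\tau\in\R$, set
\[
\Psi(t,p)=\int\varpi(\xi)\big(v(t,\xi+p)-v^S(\xi)\big)d\xi,\qquad f(\tau)=\int\varpi(\xi)\big(v^S(\xi+\tau)-v^S(\xi)\big)d\xi .
\]
Then $\Psi$ is $C^1$, $f(0)=0$ and $f'>0$. Also $\Psi(t,p)-f(p-\gamma(t))$ and its $p$-derivative tend to zero uniformly in $p>1$. So for large $t$, $\Psi(t,\cdot)$ has a unique zero $p(t)$, and
\[
p(t)-\gamma(t)\to0,\qquad\partial_p\Psi(t,p(t))\to f'(0)>0 .
\]
By the implicit function theorem, $p$ is $C^1$. Since $u^S+\sigma v^S$ is constant,
\[
(\sigma-\dot p)\,\partial_p\Psi=(\partial_t+\sigma\partial_p)\Psi=-\int\varpi'(\xi)\,(u+\sigma v)(t,\xi+p)\,d\xi\to0 .
\]
Thus $X_2=p-\sigma t$, extended as a $C^1$ function to earlier times, satisfies $\dot X_2\to0$ and may replace $X_2^0$. A $1$-shock is treated by reflection.

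Finally we undo the time translation. This adds a constant to each shock shift, and changes each rarefaction fan by a quantity that tends to zero uniformly. The proof of Theorem~\ref{Main} is complete.\qed

\end{document}
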